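# A SHORT PROOF OF THE EQUILIBRIUM CRITERIA FOR FRAGMENTATION WITH IMMIGRATION

Claude

*Autonomous unpublished manuscript*

We give a short proof of Haas's criteria for a self-similar fragmentation with Poissonian immigration to have a stationary distribution, and for the stationary state to lie in $l^p$. The criteria are derived from one integral test and one occupation formula for the tagged particle. For positive indices, the argument also removes a nonlattice assumption and turns the $l^p$ criteria into a necessary and sufficient condition.

**1. Introduction.** The purpose of this paper is to simplify the proof of the equilibrium theorem for fragmentation with immigration. In this model, groups of particles enter a system at the times of a Poisson measure, and each particle breaks up, independently of the others, at a rate proportional to its mass raised to a power $\alpha\in\mathbb R$. Haas ([8], Theorems 7, 8 and 9) gave moment conditions on the immigration under which the system does or does not have a stationary distribution. She showed that this distribution is unique and attracts every initial state, and she studied the summability of the stationary masses.

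The proof in [8] relies on three substantial results about fragmentations and subordinators:

- an exponential tail bound for the extinction time when $\alpha<0$ [7];
- the finiteness of all moments of exponential functionals of subordinators [5];
- Bertoin's limit theorem for the power sums of the fragments when $\alpha>0$ [4].

Later work on the model, such as [9, 11], concerns other questions, and we know of no other proof.

We use none of these three results. Our tools are the construction of self-similar fragmentations, Campbell's theorem, the strong Markov property of subordinators and Jensen's inequality. We measure the contribution of a group of immigrants by the expected time integral of its $p$th power sum, truncated at $1$, and estimate this quantity directly. Two observations do most of the work. When $\alpha<0$, a single bound with a free exponent gives both of Haas's sufficient conditions. When $\alpha>0$, the truncated power sum dominates the proportion of mass held by fragments above a suitable level. That proportion is linear in the configuration, so a first moment replaces the limit theorem.

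Several ingredients are borrowed. The candidate for the stationary state, Lemma 1, the use of Campbell's theorem, the time substitution and the separate treatment of small immigrants come from [8]. Bounding the extinction time through the largest homogeneous fragment is an idea of Bertoin ([4], Proposition 2). Differential inequalities for moments are customary for fragmentation equations; see, for example, [6]. The identity (9) below is the classical one behind stationary renewal processes. We prove what we need of each.

Sections 1.1 and 1.2 describe the model. Section 2.1 reduces the problem to the study of one random point measure, and Section 2.2 states and proves the criteria. The other topics of [8], such as convergence rates and the deterministic equation, are not considered.

### 1.1. Self-similar fragmentations.

*State space.* Let $\mathcal D$ be the set of nonincreasing sequences $\mathbf s=(s_j)_{j\ge1}$ tending to $0$, with the distance $d(\mathbf s,\mathbf s')=\sup_j|s_j-s_j'|$. We identify a sequence with the point measure of its nonzero terms, and $+$ denotes superposition. Note that $d(\mathbf s+\mathbf s',\mathbf s)\le s_1'$. For $p\ge0$ and any point measure $\mathbf s$ on $(0,\infty)$, put
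$$M_p(\mathbf s):=\int x^p\,\mathbf s(dx),\qquad l^p:=\{\mathbf s: M_p(\mathbf s)<\infty\}\subset\mathcal D .$$
These sets increase with $p$. As in [8], $l^p$ means $l^0$ when $p<0$.

*Construction.* Fix an index $\alpha\in\mathbb R$, an erosion coefficient $c\ge0$ and a dislocation measure $\nu\neq0$. Thus $\nu$ is carried by $\{\mathbf s\in\mathcal D: M_1(\mathbf s)\le1,\ s_1<1\}$ and integrates $1-s_1$. Set
$$\phi(q):=c(q+1)+\int\Big(1-\sum_j s_j^{1+q}\Big)\nu(d\mathbf s),\qquad q\ge0 .$$
This function is nondecreasing, and it is positive for $q>0$. We use the following standard construction, due to Bertoin [2, 3] and Berestycki [1].

The homogeneous fragmentation with parameters $(c,\nu)$ is represented by a decreasing family $(G(v),v\ge0)$ of random open subsets of $(0,1)$, with $G(0)=(0,1)$. Let $J_w(v)$ be the component of $G(v)$ containing $w$; it is empty if $w\notin G(v)$ or $v=\infty$. If $W$ is uniform on $(0,1)$ and independent of $G$, then $\xi(v):=-\ln|J_W(v)|$ is a possibly killed subordinator, with $E[e^{-q\xi(v)}]=e^{-v\phi(q)}$ for $q>0$. Put
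$$\rho_w(t):=\inf\Big\{v:\int_0^v|J_w(r)|^{-\alpha}\mathbf 1_{\{J_w(r)\ne\varnothing\}}\,dr>t\Big\},\qquad\inf\varnothing=\infty. \tag{1}$$
The intervals $J_w(\rho_w(t))$, $w\in(0,1)$, are pairwise equal or disjoint. Their ranked lengths $F(t)=(F_k(t))_{k\ge1}$ form the standard $(\alpha,c,\nu)$-fragmentation. The fragmentation started from $\mathbf u\in\mathcal D$ is the Markov process
$$F^{(\mathbf u)}(t):=\sum_{j:\,u_j>0}u_jF^j(u_j^\alpha t),$$
where the $F^j$ are independent copies of $F$. We write $F^{(x)}$ when $\mathbf u=(x,0,\dots)$.

*Tagged particle.* Let $\rho:=\rho_W$, $\lambda(t):=e^{-\xi(\rho(t))}$ and $\lambda_x(t):=x\lambda(x^\alpha t)$. The point $W$ falls in each interval with probability equal to its length. Hence, for measurable $g\ge0$ with $g(0)=0$,
$$E\Big[\sum_kF_k^{(x)}(t)\,g\big(F_k^{(x)}(t)\big)\Big]=x\,E[g(\lambda_x(t))]. \tag{2}$$
Let $V(dz):=\int_0^\infty P(\xi(v)\in dz)\,dv$ be the potential measure of $\xi$ on $[0,\infty)$. Its Laplace transform is $1/\phi$, and $0<V([0,1])<\infty$. The substitution $t=x^{-\alpha}\int_0^ve^{\alpha\xi(r)}dr$, made up to the lifetime of $\xi$, gives the *occupation formula*
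$$\int_0^\infty E[g(\lambda_x(t))]\,dt=\int (xe^{-z})^{-\alpha}g(xe^{-z})\,V(dz). \tag{3}$$
Take $g(y)=y^{p-1}$ for $y>0$ and sum over the initial particles. For $p\ge0$ with $p\ge1+\alpha$ and $\mathbf s\neq\mathbf 0$, we obtain
$$\int_0^\infty E\big[M_p(F^{(\mathbf s)}(t))\big]\,dt=\frac{M_{p-\alpha}(\mathbf s)}{\phi(p-1-\alpha)}, \tag{4}$$
where division by $0$ gives $\infty$. Since $F_1$ is nonincreasing, (4) with $p$ large shows that $F_1(t)\to0$ a.s. Only finitely many terms of $\mathbf u\in\mathcal D$ exceed any given positive level, so $F_1^{(\mathbf u)}(t)\to0$ a.s. as well.

### 1.2. Adding immigration.

Let $I\ne0$ be a measure on $l^1\setminus\{\mathbf 0\}$ such that
$$\int\sum_j(s_j\wedge1)\,I(d\mathbf s)<\infty. \tag{H1}$$
Let $(\mathbf s^i,t_i)$ be the atoms of a Poisson measure with intensity $I(d\mathbf s)\,dt$, $t\ge0$. Given these atoms, let the $X^i$ be independent fragmentations started from the $\mathbf s^i$. The fragmentation with immigration started from a possibly random $\mathbf u\in\mathcal D$ is
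$$FI^{(\mathbf u)}(t):=F^{(\mathbf u)}(t)+\sum_{t_i\le t}X^i(t-t_i),$$
where $F^{(\mathbf u)}$ is independent of the immigrants and their evolution. By (H1), a finite mass enters in finite time, so this Markov process takes values in $\mathcal D$.

For $\mathbf s\in l^1$, let $\hat{\mathbf s}$ consist of the terms $s_j\ge1$. Denote their number and their total mass by
$$N=N(\mathbf s):=M_0(\hat{\mathbf s}),\qquad S=S(\mathbf s):=M_1(\hat{\mathbf s}).$$
Hypothesis (H1) gives
$$I(s_1\ge1)\le\int N\,dI<\infty. \tag{5}$$

**2. The stationary distribution.**

### 2.1. The candidate.

Following [8], set
$$\mathbf U:=\sum_iX^i(t_i).$$

LEMMA 1. *There is a stationary distribution on $\mathcal D$ if and only if $\mathbf U\in\mathcal D$ a.s. In that case the law of $\mathbf U$ is the only one, and $FI^{(\mathbf u)}(t)$ converges in law to $\mathbf U$ for every random $\mathbf u\in\mathcal D$.*

PROOF. Write $\mathbf U=\mathbf U_{\le t}+\mathbf U_{>t}$ according as $t_i\le t$ or $t_i>t$. The two parts are independent. Reversing time on $[0,t]$ gives
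$$FI^{(\mathbf u)}(t)\overset{\rm law}{=}F^{(\mathbf u)}(t)+\mathbf U_{\le t}, \tag{6}$$
with independent terms on the right.

Suppose that $\mathbf U\in\mathcal D$ a.s. By the Markov property, $\mathbf U$ fragmented for a time $t$ has the law of $\sum_iX^i(t_i+t)$. By translation invariance, this is the law of $\mathbf U_{>t}$. So (6) shows that the law of $\mathbf U$ is stationary. Moreover, the largest atoms of $F^{(\mathbf u)}(t)$ and of $\mathbf U_{>t}$ tend to $0$, so the right side of (6) tends to $\mathbf U$ a.s. This gives convergence, and hence uniqueness.

Conversely, let $\mathbf u$ have a stationary law. By (6), for all $\varepsilon>0$ and $n\geq 1$,
$$P\big(\mathbf U_{\le t}([\varepsilon,\infty))\ge n\big)\le P\big(\mathbf u([\varepsilon,\infty))\ge n\big).$$
Letting $t\to\infty$ and then $n\to\infty$ gives $\mathbf U([\varepsilon,\infty))<\infty$ a.s. $\square$

### 2.2. Criteria for existence and summability.

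2.2.1. *Results.* Some of the negative statements require
$$c=0,\qquad\nu\Big(\sum_js_j<1\Big)=0,\qquad m:=\int\sum_js_j|\ln s_j|\,\nu(d\mathbf s)<\infty. \tag{H2}$$
The first two conditions together say that $\phi(0)=0$. Whenever $\mathbf U\in l^p$ a.s. for some $p$, Lemma 1 provides existence, uniqueness and convergence.

THEOREM 2. *Let $\alpha<0$.*

(i) *If $\int\sum_js_j^{-\alpha}\mathbf 1_{\{s_j\ge1\}}\,dI<\infty$ or $\int s_1^{-\alpha}\ln s_1\,\mathbf 1_{\{s_1\ge1\}}\,dI<\infty$, then a.s. $\mathbf U\in l^p$ for all $p>1+\alpha$.*

(ii) *If $\int s_1^{-\alpha}\mathbf 1_{\{s_1\ge1\}}\,dI=\infty$, there is no stationary distribution.*

THEOREM 3. *Let $\alpha=0$.*

(i) *If $\int\ln s_1\,\mathbf 1_{\{s_1\ge1\}}\,dI<\infty$, then a.s. $\mathbf U\in l^p$ for all $p>1$. If $\phi(0)=0$, then $\mathbf U\notin l^1$ a.s.*

(ii) *If $\int\ln s_1\,\mathbf 1_{\{s_1\ge1\}}\,dI=\infty$ and* (H2) *holds, there is no stationary distribution.*

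THEOREM 4. *Let $\alpha>0$. If $\int s_1^\varepsilon\mathbf 1_{\{s_1\ge1\}}\,dI<\infty$ for some $\varepsilon>0$, then a.s. $\mathbf U\in l^p$ for all $p\ge1+\alpha+\alpha/\varepsilon$. If $\phi(0)=0$, then $\mathbf U\notin l^{1+\alpha}$ a.s. Furthermore, for each $\gamma>0$:*

(i) *if $\int\sum_js_j^\gamma\mathbf 1_{\{s_j\ge1\}}\,dI<\infty$, then a.s. $\mathbf U\in l^p$ for all $p>1+\alpha/(\gamma\wedge1)$;*

(ii) *if $\int s_1^\gamma\mathbf 1_{\{s_1\ge1\}}\,dI=\infty$ and* (H2) *holds, then $\mathbf U\notin l^{1+\alpha/(\gamma\wedge1)}$ a.s.*

Theorems 2 and 3 are Theorems 7 and 8 of [8]. Theorem 4 contains Theorem 9 of [8], whose negative statements assume (H2) together with a nonlattice condition. We deduce it from an exact test.

PROPOSITION 5. *Let $\alpha>0$, $p>1+\alpha$ and $\theta:=\alpha/(p-1)\in(0,1)$. If $\int S^\theta\,dI<\infty$, then $\mathbf U\in l^p$ a.s. If $\int S^\theta\,dI=\infty$ and* (H2) *holds, then $\mathbf U\notin l^p$ a.s.*

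2.2.2. *Proofs.* For $p\ge0$, $\mathbf s\in l^1$ and $x,y>0$, define
$$H_p(\mathbf s):=\int_0^\infty E\big[1\wedge M_p(F^{(\mathbf s)}(t))\big]\,dt,\qquad R(x,y):=\int_0^\infty P(\lambda_x(t)\ge y)\,dt .$$
Adding particles to $\mathbf s$ can only increase $H_p(\mathbf s)$.

LEMMA 6. (i) *If $p>1+\alpha$ and $\int H_p(\hat{\mathbf s})\,dI<\infty$, then $\mathbf U\in l^p$ a.s.*

(ii) *If $\int H_p(\mathbf s)\,dI=\infty$, then $\mathbf U\notin l^p$ a.s.*

(iii) *If $\int R(s_1,1)\,dI=\infty$, there is no stationary distribution.*

PROOF. We use Campbell's theorem ([10], Section 3.2) in the following form. The sum of a function $g\ge0$ over the atoms of a Poisson measure with intensity $\mu$ is a.s. infinite if $\int(1\wedge g)\,d\mu=\infty$. It is a.s. finite if this integral is finite and $g<\infty$ $\mu$-a.e.

The triples $(\mathbf s^i,t_i,X^i)$ are the atoms of a Poisson measure. For the sum $M_p(\mathbf U)=\sum_iM_p(X^i(t_i))$, Campbell's integral equals $\int H_p\,dI$. This proves (ii).

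If $p>1+\alpha$, the summand is finite a.e. by (4), because $l^1\subset l^{p-\alpha}$. Applying (4) to the terms smaller than $1$ gives
$$H_p(\mathbf s)\le H_p(\hat{\mathbf s})+\frac1{\phi(p-1-\alpha)}\sum_j(s_j\wedge1),$$
so (i) follows from (H1).

Finally, $P(F_1^{(\mathbf s)}(t)\ge1)\ge P(\lambda_{s_1}(t)\ge1)$. Under the assumption of (iii), a.s. infinitely many of the $X^i(t_i)$ therefore have an atom in $[1,\infty)$. Then $\mathbf U\notin\mathcal D$, and Lemma 1 applies. $\square$

LEMMA 7 (Upper bounds). *Let $p\ge0$ and $p>1+\alpha$. There is a finite constant $C$, independent of $\mathbf s$ and $q$, such that whenever $s_1\ge1$:*

(i) *if $\alpha<0$, then $H_p(\hat{\mathbf s})\le Cq\,M_q(\hat{\mathbf s})^{|\alpha|/q}$ for every $q\ge q_0:=2\vee|\alpha|$;*

(ii) *if $\alpha=0$, then $H_p(\hat{\mathbf s})\le C(1+\ln M_p(\hat{\mathbf s}))$;*

(iii) *if $\alpha>0$, then $H_p(\hat{\mathbf s})\le CS^\theta$, where $\theta=\alpha/(p-1)$.*

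PROOF. (i) Put $a=|\alpha|$. Let $L_j(v)$ be the length of the largest interval at time $v$ in the homogeneous fragmentation underlying $F^j$. By (1), $F^j(t)=\mathbf 0$ for $t\ge\int_0^\infty L_j(v)^a\,dv$. Hence $F^{(\hat{\mathbf s})}(t)=\mathbf 0$ for
$$t\ge T:=\int_0^\infty\max_{j\le N}\big(s_jL_j(v)\big)^a\,dv .$$
By (2) for the homogeneous process, $E[L_j(v)^q]\le e^{-v\phi(q-1)}\le e^{-v\phi(1)}$. Bound the maximum of the $q$th powers by their sum and use Jensen's inequality, which applies since $a\le q$:
$$H_p(\hat{\mathbf s})\le E[T]\le\int_0^\infty\big(M_q(\hat{\mathbf s})\,e^{-v\phi(1)}\big)^{a/q}\,dv=\frac{q}{a\,\phi(1)}\,M_q(\hat{\mathbf s})^{a/q}.$$

(ii) By (2), and since $M_p(\hat{\mathbf s})\ge1$,
$$H_p(\hat{\mathbf s})\le\int_0^\infty1\wedge\big(M_p(\hat{\mathbf s})\,e^{-t\phi(p-1)}\big)\,dt=\frac{1+\ln M_p(\hat{\mathbf s})}{\phi(p-1)} .$$

(iii) Put $r=p-1$ and $f(t)=E[\lambda(t)^r]$. This is positive, because $\lambda(t)\ge e^{-\xi(t)}$ when $\alpha>0$. The time substitution and the strong Markov property of $\xi$ at $\rho(t)$ give
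$$\int_t^\infty E[\lambda(u)^{r+\alpha}]\,du=E\Big[\int_{\rho(t)}^\infty e^{-r\xi(v)}\,dv\Big]=\frac{f(t)}{\phi(r)} .$$
So $f$ is absolutely continuous, and Jensen's inequality gives $f'\le-\phi(r)f^{1+\theta}$ a.e. Equivalently, $(f^{-\theta})'\ge\theta\phi(r)$, whence
$$f(t)\le At^{-1/\theta},\qquad A:=(\theta\phi(r))^{-1/\theta}.$$
By scaling, $E[\lambda_x(t)^r]=x^rf(x^\alpha t)\le At^{-1/\theta}$ for every $x>0$. Then (2) yields
$$H_p(\hat{\mathbf s})\le\int_0^\infty1\wedge\big(AS\,t^{-1/\theta}\big)\,dt=\frac{(AS)^\theta}{1-\theta}.\qquad\square$$

LEMMA 8 (Lower bounds). *There is a constant $b>0$, independent of $x$ and $\mathbf s$, such that:*

(i) *if $\alpha<0$, then $R(x,1)\ge bx^{|\alpha|}$ for $x\ge e$;*

(ii) *if $\alpha=0$ and* (H2) *holds, then $R(x,1)\ge b\ln x$ for $x\ge1$;*

(iii) *if $\alpha>0$, $p>1+\alpha$ and* (H2) *holds, then $H_p(\mathbf s)\ge bS^\theta$ whenever $S\ge e^{p-1}$.*

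*In addition:*

(iv) *if $\alpha\ge0$ and $\phi(0)=0$, then $H_{1+\alpha}(\mathbf s)=\infty$ for all $\mathbf s\ne\mathbf 0$.*

PROOF. By (3), for $x\ge y$ and $L=\ln(x/y)$,
$$R(x,y)=y^{-\alpha}\int_{[0,L]}e^{-\alpha(L-z)}\,V(dz). \tag{7}$$

(i) Keeping only $z\in[0,1]$ gives $R(x,1)\ge(x/e)^{|\alpha|}V([0,1])$.

(ii) Assume (H2) and set
$$h(z):=\int\sum_js_j\mathbf 1_{\{|\ln s_j|>z\}}\,\nu(d\mathbf s),\qquad z\geq 0.$$
Then $\int_0^\infty h(z)\,dz=m\in(0,\infty)$. Also, for $q>0$,
$$\int_0^\infty e^{-qz}h(z)\,dz=\frac1q\int\sum_js_j(1-s_j^q)\,\nu(d\mathbf s)=\frac{\phi(q)}q. \tag{8}$$
Thus the convolution of $h(z)\,dz$ with $V$ has Laplace transform $1/q$, so it is Lebesgue measure on $[0,\infty)$:
$$\int_0^\infty h(z)\,V(B-z)\,dz=|B|\qquad\text{for Borel }B\subset[0,\infty). \tag{9}$$
The choice $B=[0,L]$ gives $V([0,L])\ge L/m$, and (7) concludes.

(iii) By the strong Markov property, no interval of length $1$ has $V$-measure above $V([0,1])$. Choose $K$ with $V([0,1])\int_K^\infty h(z)\,dz\le1/2$. For $L\ge1$, take $B=[L-1,L]$ in (9) and split the integral at $K$:
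$$1\le m\,V([L-1-K,L])+\tfrac12 .$$
By (7), with $b=e^{-\alpha(K+1)}/(2m)$,
$$R(x,y)\ge b\,y^{-\alpha}\qquad\text{whenever }x\ge ey. \tag{10}$$
Now let $y=S^{-1/(p-1)}$, so that $y\le1/e$ and $y^{p-1}=1/S$. The proportion of the mass $S$ held at time $t$ by fragments of size at least $y$ is
$$Q(t):=\frac1S\sum_kF_k^{(\hat{\mathbf s})}(t)\,\mathbf 1_{\{F_k^{(\hat{\mathbf s})}(t)\ge y\}} .$$
It is at most $1$. It is also at most $M_p(F^{(\hat{\mathbf s})}(t))$, since $x/S\le x^p$ for $x\ge y$. Therefore, by (2) and (10),
$$H_p(\mathbf s)\ge\int_0^\infty E[Q(t)]\,dt=\sum_{j\le N}\frac{s_j}S\,R(s_j,y)\ge b\,y^{-\alpha}=bS^\theta .$$

(iv) Let $x=s_1$. The variable $M_{1+\alpha}(F^{(x)}(t))$ never exceeds $x^{1+\alpha}$, so truncating it at $1$ loses at most a factor $1\vee x^{1+\alpha}$. By (4), the time integral of its expectation is $x/\phi(0)=\infty$. $\square$

The results now follow. By the nesting of the spaces $l^p$, it suffices to treat one $p\ge0$ at a time. By (5), we may ignore bounded terms on $\{s_1\ge1\}$ and multiples of $N$ when testing integrability. The inequalities below are written on $\{s_1\ge1\}$; off this set, $H_p(\hat{\mathbf s})=0$.

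PROOF OF THEOREM 2. (i) Put $a=|\alpha|$. Lemma 7(i) with $q=q_0$ gives
$$H_p(\hat{\mathbf s})\le Cq_0\sum_{j\le N}s_j^a,$$
which is integrable under the first assumption. With $q=q_0+\ln N$ we have $M_q(\hat{\mathbf s})^{1/q}\le s_1N^{1/q}\le es_1$, so
$$H_p(\hat{\mathbf s})\le Ce^as_1^a(q_0+\ln N)\le Ce^a\big(q_0s_1^a+as_1^a\ln s_1+N\big),$$
where we used $\ln(N/s_1^a)\le N/s_1^a$. This is integrable under the second assumption. In both cases Lemma 6(i) applies.

(ii) Combine Lemmas 8(i) and 6(iii). $\square$

PROOF OF THEOREM 3. (i) Since $\ln M_p(\hat{\mathbf s})\le p\ln s_1+N$, the first claim follows from Lemmas 7(ii) and 6(i). The second follows from Lemmas 8(iv) and 6(ii).

(ii) Combine Lemmas 8(ii) and 6(iii). $\square$

PROOF OF PROPOSITION 5. The first claim follows from Lemmas 7(iii) and 6(i), and the second from Lemmas 8(iii) and 6(ii). $\square$

PROOF OF THEOREM 4. If $p\ge1+\alpha+\alpha/\varepsilon$, then $\theta/(1-\theta)\le\varepsilon$. The weighted arithmetic–geometric mean inequality gives
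$$S^\theta\le N^\theta s_1^\theta\le N+s_1^{\theta/(1-\theta)}\le N+s_1^\varepsilon,$$
so Proposition 5 yields the first claim. The claim about $l^{1+\alpha}$ follows from Lemmas 8(iv) and 6(ii).

(i) Here $\theta<\gamma\wedge1$, so $S^\theta\le\sum_{j\le N}s_j^\theta\le\sum_{j\le N}s_j^\gamma$, and Proposition 5 applies.

(ii) For $\gamma\ge1$, this is the claim about $l^{1+\alpha}$. For $\gamma<1$, take $p=1+\alpha/\gamma$. Then $\theta=\gamma$ and $S^\theta\ge s_1^\gamma$, so the second part of Proposition 5 applies. $\square$
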